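\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\makeatletter
\renewcommand{\subsubsection}{\@startsection{subsubsection}{3}{0mm}{\medskipamount}{-0.5em}{\normalfont\normalsize}}
\makeatother
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{ddd}[theorem]{Definition}
\newtheorem{kor}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newenvironment{proof}[1][Proof]{\par\noindent{\tt #1:}\ }{\hfill$\square$\par\medskip}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\ul}{\underline}
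\newcommand{\wh}{\widehat}
\newcommand{\uG}{\ul{G}}
\newcommand{\uH}{\ul{H}}
\newcommand{\uK}{\ul{K}}
\newcommand{\uL}{\ul{\Lambda}}
\newcommand{\uR}{\ul{\R}}
\newcommand{\uT}{\ul{\T}}
\newcommand{\uZ}{\ul{\Z}}
\newcommand{\Hom}{{\tt Hom}}
\newcommand{\Ext}{{\tt Ext}}
\newcommand{\uHom}{\ul{\tt Hom}}
\newcommand{\uExt}{\ul{\tt Ext}}
\newcommand{\uHOM}{\ul{\tt HOM}}
\newcommand{\ev}{{\tt ev}}
\newcommand{\id}{{\tt id}}
\newcommand{\pr}{{\tt pr}}
\newcommand{\colim}{{\tt colim}}
\newcommand{\coker}{{\tt coker}}

\title{The range of Pontrjagin duality for locally compact abelian group stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We work on the big site of topological spaces with open coverings. For a locally
compact abelian group $G$ we show that the sheaves $\uExt^i(\uG,\uT)$, $i\ge 1$,
all vanish if $G$ is compactly generated, and that none of them vanishes
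otherwise. In particular, the two-three condition of Bunke, Schick, Spitzweck and
Thom is superfluous, as they conjectured. We then show that a Picard stack whose
cohomology sheaves are locally compact groups satisfies Pontrjagin duality if and
only if its automorphism group is a Lie group. This holds over an arbitrary base
and extends to higher stacks. We also give a necessary and sufficient condition
for the quotient stack of an arbitrary homomorphism of locally compact abelian
groups.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Pontrjagin duality for sheaves and Picard stacks}

\subsubsection{}
Let $\bS$ be the site of Hausdorff $k$-spaces with open coverings, and let
$\bS_{lc}\subset \bS$ be the sub-site of locally compact spaces. All groups in
this paper are abelian. A locally compact group $G$ represents a sheaf $\uG$ on
$\bS$. Let $\T$ be the circle. For a sheaf of groups $F$ we put
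$$D(F):=\uHom(F,\uT)\ ,\qquad \cE^i(F):=\uExt^i(F,\uT)\ ,$$
and we abbreviate $\cE^i(G):=\cE^i(\uG)$. The sheaf $D(\uG)$ is represented by the
dual group $\wh G$, so Pontrjagin's theorem says that $\uG\cong D(D(\uG))$.

\subsubsection{}
Bunke, Schick, Spitzweck and Thom \cite{BSST} carried this duality over to
strictly commutative Picard stacks. Such a stack $P$ has a sheaf $H^0(P)$ of
isomorphism classes and a sheaf $H^{-1}(P)$ of automorphisms. Its dual is
$D(P):=\uHOM(P,\cB\uT)$, where $\cB\uT$ is the stack of circle bundles.

\begin{ddd}[\cite{BSST}]
A Picard stack $P$ is dualizable if the evaluation $\ev_P:P\to D(D(P))$ is an
equivalence. A locally compact group $G$ is admissible if $\cE^1(G)=\cE^2(G)=0$.
It is admissible on a sub-site if these two sheaves vanish there.
\end{ddd}

Suppose that $H^0(P)\cong \ul{G_0}$ and $H^{-1}(P)\cong \ul{G_1}$ for locally
compact groups $G_0,G_1$. By \cite[Thm.~5.12]{BSST} the stack $P$ is dualizable
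provided that $G_0$ and $\wh{G_1}$ are admissible. In this paper we determine which
groups are admissible, and which of these stacks are dualizable.

\subsection{Admissible groups}

\subsubsection{}
A group is called compactly generated if it is generated by a compact subset. We
write $\bS_{lc-acyc}$ for the locally compact spaces which have a basis of open
sets $U$ with $H^q(U;\uZ)=0$ for all $q\ge 1$.\footnote{In \cite{BSST} one asks for
a covering by acyclic open sets and uses that open subspaces inherit this
property. This gives a basis as required here.}

The admissibility theorem \cite[Thm.~4.8]{BSST} assumes the two-three condition,
which in particular excludes $\prod_\N\Z/2\Z$ as a subquotient. Under this condition
it gives admissibility on $\bS_{lc-acyc}$. It gives admissibility on $\bS_{lc}$ if
in addition $G$ is compactly generated and multiplication by each prime on the
identity component has local sections. In the other direction, infinite sums of
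copies of $\Z/n\Z$, $n\ge2$, are shown there to be non-admissible. The authors
conjecture that the two-three condition can be dropped, and they leave open whether
compact connected groups require the passage to $\bS_{lc-acyc}$.

\subsubsection{}
Our first result settles these questions in all degrees.

\begin{theorem}\label{thmA}
Let $G$ be a locally compact abelian group.
\begin{enumerate}
\item If $G$ is compactly generated, then $\cE^i(G)=0$ on $\bS$ for all $i\ge 1$.
\item If $G$ is not compactly generated, then $\cE^i(G)\neq 0$ for all $i\ge 1$.
This is detected on a compact metrizable space which depends only on $i$.
\item For every $G$ and every $i\ge 1$ the sheaf $\cE^i(G)$ vanishes on
$\bS_{lc-acyc}$.
\end{enumerate}
In particular, $G$ is admissible on $\bS$, or on $\bS_{lc}$, if and only if it is
compactly generated.
\end{theorem}

Thus every compact group is admissible on $\bS$, while the discrete group $\Q$, the
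group $\Q_p$ and the group of adeles are not.

\subsection{Duality of Picard stacks}

\subsubsection{}
We allow Lie groups to have arbitrarily many components. Then $G$ is a Lie group
exactly if $\wh G$ is compactly generated. By Theorem \ref{thmA} the hypothesis of
\cite[Thm.~5.12]{BSST} therefore means that $G_0$ is compactly generated and that
$G_1$ is a Lie group. Our main theorem says that the first condition is unnecessary
and that the second cannot be weakened.

\begin{theorem}\label{thmB}
Let $B\in \bS$ be non-empty. Let $P$ be a Picard stack on $\bS/B$ such that
$H^0(P)\cong \ul{G_0}_{|B}$ and $H^{-1}(P)\cong \ul{G_1}_{|B}$ for locally compact
abelian groups $G_0,G_1$.
\begin{enumerate}
\item The stack $P$ is dualizable if and only if $G_1$ is a Lie group.
\item In every case $\ev_P$ is an isomorphism on $H^{-1}$, it is injective on $H^0$
with cokernel $\cE^1(\wh{G_1})_{|B}$, and $D(P)$ is dualizable.
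\end{enumerate}
\end{theorem}

We prove this as the case $n=1$ of Theorem \ref{thmn}, which treats Picard
$n$-stacks. There the condition is that $H^{-1},\dots,H^{-n}$ are Lie groups.

For example, $\ul{\Q_p}$ and $\cB\ul{\Q}$ are dualizable, while $\cB\ul{\Z_p}$ is
not. The obstruction is easy to see for $K=\prod_\N\T$. An object of
$D(D(\cB\uK))$ is a sequence of circle bundles. It comes from $\cB\uK$ only if these
bundles can be trivialized on one common open covering.

\subsubsection{}
A continuous homomorphism $f:H\to G$ of locally compact groups defines a Picard
stack $[G/H]$, which corresponds to the complex $\uH\to\uG$ in degrees $-1,0$. Its
sheaf $H^0$ need not be representable, as an irrational rotation $\Z\to\T$ shows.

\begin{theorem}\label{thmC}
Let $f:H\to G$ be a continuous homomorphism of locally compact abelian groups.
Choose a compact subgroup $K\subseteq H$ such that $H/K$ is a Lie group.
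\begin{enumerate}
\item The stack $[G/H]$ is dualizable if and only if $\ker f$ is a Lie group and the
projection $G\to G/f(K)$ has local sections.
\item The canonical morphism $[\wh H/\wh G]\to D([G/H])$ is an equivalence if and
only if $[\wh H/\wh G]$ is dualizable.
\end{enumerate}
\end{theorem}

Such a subgroup $K$ always exists. Daenzer \cite{Dae} proposed $[\wh H/\wh G]$ as
the definition of the dual of $[G/H]$. Theorem \ref{thmC} decides when this agrees
with the definition by the interior $\uHOM$.

\subsection{Related work and methods}

\subsubsection{}
Hoffmann and Spitzweck \cite{HS} developed derived Pontrjagin duality within the
category of locally compact groups. Clausen and Scholze showed that in condensed
abelian groups $R\uHom(G,\T)\cong \wh G$ for every locally compact $G$, see
\cite[Lecture IV]{Sch} and \cite[Cor.~2.9]{Cl}. Hel-Or and Kaminski \cite{HK} proved
biduality for all condensed spectra with locally compact homotopy groups, and they
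report an independent proof by Nikolaus and P\"utzst\"uck. For the algebraic
counterpart of the theory see \cite{Bro}.

In the condensed topology every surjection of compact spaces is a covering, and the
sheaves $\cE^i(G)$, $i\ge1$, become zero. By Theorems \ref{thmA} and \ref{thmB} the
unconditional condensed statements are false for open coverings. Comparison theorems
between the cohomology theories of the two settings can be found in \cite{Bri}; we do
not use them.

\subsubsection{}
The proof of Theorem \ref{thmA}.1 in Subsection \ref{seccompact} is the argument of
Clausen and Scholze \cite[Thm.~4.3]{Sch}, transferred to $\bS$ by proper base change.
The main new work concerns the groups which are not admissible. For these the dual
stack contains the sheaves $\cE^i(G)$, and one has to dualize these sheaves again.
We prove in Section \ref{secneg} that
$$R\uHom(\cE^i(G),\uT)=0\qquad\mbox{for all $G$ and all $i\ge 1$}\ .$$
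The idea is to annihilate a section of $\cE^i(G)$ by a proper map which carries a
continuous family of probability measures on its fibres. The sheaf $\uT$ satisfies
cohomological descent along such maps. For compact spaces these are the maps with a
regular averaging operator of Milutin and Ditor \cite{Dit}. The spaces in $\bS$ need
not be regular, so partitions of unity are not available. We construct the maps
instead from the fibrewise Pontrjagin dual of a sheaf (for these group bundles
compare \cite{AHK}), and we take Haar measures on the fibres.

\section{Sheaf theory on the big site}

\subsection{Restriction and extension groups}

\subsubsection{}
Spaces and topological groups are taken in a fixed universe, and sheaves have values
in a larger one. A sheaf is a sheaf of abelian groups. We formulate everything for
$\bS$. All statements and proofs remain valid for $\bS_{lc}$.

For a sheaf $F$ and $U\in\bS$ we write $F_{|U}$ for the restriction to $\bS/U$, and
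$F_U$ for the induced sheaf on the space $U$. Exactness can be tested on the stalks
of the sheaves $F_U$. Both restriction functors are exact and have exact left
adjoints, so they preserve injectives. Hence $R\uHom$ commutes with restriction to
$\bS/U$, we have $H^*(U;F)=H^*(U;F_U)$, and $\uExt^i(F,F')$ is the sheafification of
$$U\mapsto \Ext^i_U(F,F'):=\Ext^i(F_{|U},F'_{|U})\ .$$
Let $\Z(\ul X)$ be the free sheaf on a locally compact space $X$. Then
$\uExt^q(\Z(\ul X),F)$ is the sheafification of $U\mapsto H^q(U\times X;F)$, that is,
\begin{equation}\label{free}
\uExt^q(\Z(\ul X),F)_U\cong R^q(\pr_U)_*F_{U\times X}\ .
\end{equation}

\subsubsection{}\label{constant}
If $\Lambda$ is a discrete group, then $\uL$ is the constant sheaf. Let
$F\to I^\bullet$ be an injective resolution. The groups $I^q(U)$ are divisible, and
the complex $\Hom(\Lambda,I^\bullet(U))$ calculates both $\Ext^*_U(\uL,F)$ and the
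groups $\Ext^*(\uL_U,F_U)$ formed in sheaves on the space $U$. So these groups agree,
compatibly with pull-back, and there is an exact sequence
\begin{equation}\label{uct}
0\to \Ext^1_\Z(\Lambda,H^{i-1}(U;F))\to \Ext^i_U(\uL,F)\to
\Hom(\Lambda,H^i(U;F))\to 0
\end{equation}
which is natural in $U$ and $\Lambda$.

\subsection{Proper maps}

\subsubsection{}
A map $p:V\to U$ of Hausdorff spaces is proper if it is closed and its fibres $V_u$
are compact. Proper maps are stable under composition and base change. If $U$ is a
$k$-space, or locally compact, then so is $V$ \cite[Sec.~3.7]{Eng}. Fibre products in
$\bS$ along proper maps are therefore the ordinary ones. By proper base change
\cite[Tag 09V4]{St} every sheaf $\cF$ on $V$ satisfies
\begin{equation}\label{pbc}
(R^qp_*\cF)_u\cong H^q(V_u;\cF|_{V_u})\ .
\end{equation}

\begin{ddd}
A proper map $p:V\to U$ has enough functions if any two distinct points of a fibre
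$V_u$ are separated by a continuous function $p^{-1}(O)\to\R$ for some open
neighbourhood $O$ of $u$.
\end{ddd}

The projection $U\times X\to U$ for a compact space $X$ is an example.

\begin{lem}\label{soft}
If $p$ has enough functions, then $R^qp_*\uR_V=0$ for $q\ge 1$.
\end{lem}
\begin{proof}
Fix $u\in U$. By the Stone--Weierstrass theorem the restrictions of continuous
functions on the sets $p^{-1}(O)$, $u\in O$, are dense in $C(V_u,\R)$. Given disjoint
closed sets $Z_0,Z_1\subseteq V_u$, some such function is $<1/3$ on $Z_0$ and $>2/3$
on $Z_1$. After composing with a cut-off function, its germ is $0$ along $Z_0$ and
$1$ along $Z_1$. Hence the sheaf of rings $\uR_V|_{V_u}$ on the compact space $V_u$
is soft \cite[Thm.~II.3.7.2]{God}, and so it is acyclic. Now apply (\ref{pbc}).
\end{proof}

\subsection{Locally compact groups}

\subsubsection{}
We use the following structure theory, see \cite{HR,Mos}. Every locally compact group
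has an open compactly generated subgroup. The compactly generated groups are those
of the form $\R^a\times\Z^b\times K$ with $K$ compact. Their duals are exactly the
Lie groups. Closed subgroups and extensions of Lie groups are Lie groups. A compact
subgroup $K\subseteq G$ has an open annihilator $\wh{G/K}\subseteq \wh G$, and $G/K$
is a Lie group exactly if this annihilator is compactly generated. Finally, a compact
group is the cofiltered limit of its Lie quotients.

A closed subgroup $H\subseteq G$ gives an exact sequence
$0\to\uH\to\uG\to\ul{G/H}\to 0$ if and only if $G\to G/H$ has local sections. This
holds in particular for open subgroups. For this fact and for
$D(\uG)\cong\ul{\wh G}$ see \cite[Lemmas 3.4 and 3.5]{BSST}.

\section{Admissibility of locally compact groups}

\subsection{Compactly generated groups}\label{seccompact}

\subsubsection{}
We start from the resolution of Breen and Deligne.

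\begin{fact}[{\cite[Thm.~4.5]{Sch}}]
Every abelian group $A$ has a resolution $F_\bullet(A)\to A$, functorial in $A$, with
$F_p(A)=\bigoplus_{j=1}^{n_p}\Z(A^{r_{p,j}})$. The integers $n_p,r_{p,j}\ge0$ do not
depend on $A$.
\end{fact}

The functor $A\mapsto\Z(A^r)$ is the linearization of $\Hom(\Z^r,-)$. By the Yoneda
lemma it is projective among functors from abelian groups to abelian groups, and a
natural map $\Z(A^r)\to\Z(A^s)$ is an integral combination of maps induced by integer
matrices. The chain maps $2\cdot\id$ and $F_\bullet(2)$ both lift multiplication by
$2$. They are therefore naturally homotopic.

We apply $F_\bullet$ to the groups $\uG(U)$ and sheafify. For every sheaf $M$ this
gives a first quadrant spectral sequence, natural in $G$,
\begin{equation}\label{ss}
E_1^{p,q}=\prod_{j=1}^{n_p}\uExt^q(\Z(\ul{G^{r_{p,j}}}),M)\ \Rightarrow\
\uExt^{p+q}(\uG,M)\ .
\end{equation}

\begin{lem}\label{real}
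If $K$ is compact, then $\uExt^i(\uK,\uR)=0$ for all $i\ge0$.
\end{lem}
\begin{proof}
By (\ref{free}) and Lemma \ref{soft} we have $E_1^{p,q}=0$ for $q\ge1$. The sheaf
$E_1^{p,0}$ consists of the continuous maps into the Banach space
$C^p:=\prod_jC(K^{r_{p,j}},\R)$ with the maximum norm. Let $\psi$ be the endomorphism
of $C^\bullet$ induced by $F_\bullet(2)$. It has norm at most $1$, so $2-\psi$ has a
bounded inverse. We have $2-\psi=dh+hd$, where $d$ and $h$ are bounded because they
are integral combinations of pull-backs along continuous maps. Thus $(2-\psi)^{-1}h$
is a continuous contraction of $C^\bullet$, and it contracts $E_1^{\bullet,0}$.
\end{proof}

\begin{lem}\label{integral}
If $K$ is compact, then $\uExt^i(\uK,\uZ)=0$ for all $i\ge2$.
\end{lem}
\begin{proof}
By homotopy invariance \cite[2.7.7]{KS} we have
$H^q(U\times\R^r;\uZ)\cong H^q(U;\uZ)$ for all $U$. So the homomorphism $0\to\R$
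induces an isomorphism on the first page of (\ref{ss}) with $M=\uZ$. It follows that
$\uExt^*(\uR,\uZ)=0$. We also have $\uExt^i(\uZ,\uZ)=0$ for $i\ge 1$. The
presentations $\T=\R/\Z$ and $\Z/m\Z$ now give the assertion for these groups, and
hence for all compact Lie groups.

Write a general $K$ as the limit of its Lie quotients $K_\alpha$. For a compact space
$X$ the sheaf $\uExt^q(\Z(\ul X),\uZ)$ is constant with value $H^q(X;\uZ)$, by
(\ref{free}) and (\ref{pbc}). Continuity of cohomology \cite[II.14.6]{Bre} gives
$H^q(K^r;\uZ)\cong\colim_\alpha H^q(K_\alpha^r;\uZ)$. Filtered colimits of sheaves are
exact, and the products in (\ref{ss}) are finite. Therefore
$\uExt^i(\uK,\uZ)\cong\colim_\alpha\uExt^i(\ul{K_\alpha},\uZ)$, which vanishes for
$i\ge2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}.1]
The sequence $0\to\uZ\to\uR\to\uT\to0$ and the two lemmas show that $\cE^i(K)=0$ for
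compact $K$ and $i\ge1$. The same vanishing is clear for $\Z$. It follows for $\R$,
which is an extension of $\T$ by $\Z$, and then for $\R^a\times\Z^b\times K$.
\end{proof}

\subsection{Reduction to discrete groups}

\subsubsection{}
On locally compact spaces the sheaves $\cE^i(\Lambda)$ of a discrete group can be
calculated from integral cohomology.

\begin{lem}\label{stalk}
Let $\Lambda$ be discrete, let $x$ be a point of a locally compact space $X$, and let
$i\ge1$. There is an exact sequence, natural in $\Lambda$,
$$0\to\colim_U\Ext^1_\Z(\Lambda,H^i(U;\uZ))\to(\cE^i(\Lambda)_X)_x\to
\colim_U\Hom(\Lambda,H^{i+1}(U;\uZ))\to0\ ,$$
where $U$ runs over the open neighbourhoods of $x$. In particular, $\cE^i(\Lambda)$
vanishes on $\bS_{lc-acyc}$.
\end{lem}
\begin{proof}
For a compact space $N$ the group $H^0(N;\uR)$ is divisible, and $H^q(N;\uR)=0$ for
$q\ge1$. By (\ref{uct}) we get $\Ext^j_N(\uL,\uR)=0$ for $j\ge1$. Since $x$ has a
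basis of compact neighbourhoods, $\uExt^j(\uL,\uR)_X=0$ for $j\ge1$. Hence
$\cE^i(\Lambda)_X\cong\uExt^{i+1}(\uL,\uZ)_X$. Now take the colimit of (\ref{uct})
with $F=\uZ$.
\end{proof}

\begin{lem}\label{reduce}
Let $G'\subseteq G$ be an open compactly generated subgroup. Then
$\cE^i(G/G')\to\cE^i(G)$ is an isomorphism for all $i\ge1$.
\end{lem}
\begin{proof}
We use the long exact sequence of $0\to\ul{G'}\to\uG\to\ul{G/G'}\to0$. By Theorem
\ref{thmA}.1 it suffices to show that the boundary map $\ul{\wh{G'}}\to\cE^1(G/G')$ is
zero. This map is given by a section of $\cE^1(G/G')$ over $\wh{G'}$. The Lie group
$\wh{G'}$ belongs to $\bS_{lc-acyc}$, so the section vanishes by Lemma \ref{stalk}.
\end{proof}

Together, Lemmas \ref{stalk} and \ref{reduce} prove Theorem \ref{thmA}.3.

\subsection{Non-admissible groups}

\subsubsection{}
We construct the test spaces. Let $\wh\Q\to\T$ be dual to the inclusion of discrete
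groups $\Z\subset\Q$. The solenoid $\wh\Q$ is a limit of circles, and by continuity
this map induces $\Z\subset\Q$ on $H^1(-;\uZ)$. Its mapping cone $Y_1$ is therefore a
compact metrizable space with $H^2(Y_1;\uZ)\cong\Q/\Z$. Let $Y_i$ be the
$(i-1)$-fold suspension of $Y_1$, and let
$$X_i:=(\N\times Y_i)\cup\{\infty\}$$
be the one-point compactification. It is compact and metrizable, and
$$H^{i+1}(X_i;\uZ)\cong H^{i+1}_c(\N\times Y_i;\uZ)\cong\bigoplus_{m\in\N}\Q/\Z\ .$$
Restriction to $\{m\}\times Y_i$ is the projection onto the $m$-th summand.

\begin{lem}\label{chars}
If the discrete group $\Lambda$ is not finitely generated, then there are non-zero
homomorphisms $\chi_m:\Lambda\to\Q/\Z$, $m\in\N$, such that every element of $\Lambda$
is annihilated by all but finitely many of them.
\end{lem}
\begin{proof}
Every non-zero group has a non-zero homomorphism to $\Q/\Z$. So it suffices to find
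proper subgroups $\Lambda_m\subset\Lambda$ such that each element lies in almost all
of them. If $\Lambda$ is countable, let $\Lambda_m$ be generated by its first $m$
elements. Otherwise embed $\Lambda$ in a divisible group, which is a direct sum of
countable groups. Infinitely many of the projections to the summands are non-zero on
$\Lambda$. Take the kernels of a sequence of distinct such projections.
\end{proof}

\begin{prop}\label{nonzero}
Let $\pi:\Lambda'\to\Lambda$ be a surjection of discrete groups, where $\Lambda$ is
not finitely generated. For every $i\ge1$ the map
$\pi^*:\cE^i(\Lambda)_{X_i}\to\cE^i(\Lambda')_{X_i}$ is non-zero.
\end{prop}
\begin{proof}
The homomorphisms of Lemma \ref{chars} combine to
$\chi:\Lambda\to H^{i+1}(X_i;\uZ)$. By Lemma \ref{stalk} the germ of $\chi$ at
$\infty$ lifts to an element $e$ of the stalk of $\cE^i(\Lambda)$. The image of
$\pi^*e$ in $\colim_U\Hom(\Lambda',H^{i+1}(U;\uZ))$ is the germ of $\chi\circ\pi$.
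Every neighbourhood $U$ of $\infty$ contains some $\{m\}\times Y_i$, and there
$\chi\circ\pi$ restricts to $\chi_m\circ\pi\ne0$. Hence $\pi^*e\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}.2]
Let $G'\subseteq G$ be open and compactly generated. If $G$ is not compactly
generated, then $G/G'$ is not finitely generated. Apply Proposition \ref{nonzero} to
the identity of $G/G'$, and use Lemma \ref{reduce}.
\end{proof}

\section{Averaging covers and negligible sheaves}\label{secneg}

\subsection{Descent along averaging covers}

\subsubsection{}
The goal of this section is Corollary \ref{key}. It rests on the following class of
maps.

\begin{ddd}\label{avg}
An averaging cover is a proper map $p:V\to U$ in $\bS$ together with Radon
probability measures $\mu_u$ on all fibres $V_u$, such that
\begin{enumerate}
\item $p$ has enough functions, and
\item for every $g:T\to U$ in $\bS$ and every continuous $\phi:T\times_UV\to\R$ the
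function $t\mapsto\int_{V_{g(t)}}\phi(t,v)\,d\mu_{g(t)}(v)$ is continuous on $T$.
\end{enumerate}
\end{ddd}

A base change of an averaging cover is an averaging cover. So is the fibre product
$V\times_UV'$ of two averaging covers, with the product measures. Here the first
condition is clear, and the second follows by integrating over one factor at a time.

\subsubsection{}
Fix $B\in\bS$. For an averaging cover $p:V\to U$ of a space $U$ over $B$ we define a
sheaf on $\bS/B$ by
$$Z(p):=\coker\big(\Z(\ul V)\to\Z(\ul U)\big)\ .$$
A morphism $Z(p)\to F$ is the same as a section $e\in F(U)$ with $p^*e=0$.

\begin{prop}\label{descent}
We have $\Ext^k_B(Z(p),\uT)=0$ for all $k\ge0$.
\end{prop}
\begin{proof}
It suffices to prove this with $\uT$ replaced by $M=\uZ$ and by $M=\uR$. For
$n\ge-1$ let $p_n:V_n\to U$ be the $(n+1)$-fold fibre power of $p$, so that
$V_{-1}=U$. The \v{C}ech complex
$$\dots\to\Z(\ul{V_1})\to\Z(\ul{V_0})\to\Z(\ul{V_{-1}})$$
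is a resolution of $Z(p)$. Indeed, the corresponding complex for any map of sets is
exact except at its last term, and sheafification is exact.

Let $M\to I^\bullet$ be an injective resolution. We must show that the total complex
of $I^q(V_n)$ is exact. This double complex consists of the global sections of the
flabby sheaves $(p_n)_*I^q_{V_n}$ on $U$, and it is bounded below in both directions.
So it is enough that the total complex of these sheaves be exact. Taking cohomology
in the $q$-direction first, we are reduced to showing that for each $q$ the complex
\begin{equation}\label{cech}
0\to R^q(p_{-1})_*M_{V_{-1}}\to R^q(p_0)_*M_{V_0}\to R^q(p_1)_*M_{V_1}\to\dots
\end{equation}
is exact.

Let $M=\uZ$. By (\ref{pbc}) the stalk of (\ref{cech}) at $u$ is the complex
$n\mapsto H^q(V_u^{n+1};\uZ)$. The fibre $V_u$ carries a probability measure, so it
contains a point $v$. Pull-back along $(v_1,\dots,v_n)\mapsto(v,v_1,\dots,v_n)$
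contracts this complex.

Let $M=\uR$. For $q\ge1$ all terms vanish by Lemma \ref{soft}. For $q=0$ a contraction
is given by
$$(h\phi)(v_1,\dots,v_n):=\int_{V_u}\phi(v,v_1,\dots,v_n)\,d\mu_u(v)\ ,\qquad
v_1,\dots,v_n\in V_u\ .$$
The function $h\phi$ is continuous by the second condition of Definition \ref{avg}.
\end{proof}

\subsection{Negligible sheaves}

\subsubsection{}
We now consider the sheaves which are locally annihilated by averaging covers.

\begin{ddd}
A section $e\in F(U)$ of a sheaf on $\bS/B$ is negligible if there are an open
covering $(U_a)$ of $U$ and averaging covers $p_a:V_a\to U_a$ with $p_a^*e=0$. The
sheaf $F$ is negligible if all its sections are. A sheaf is null if it has a finite
filtration with negligible quotients.
\end{ddd}

Averaging covers are stable under base change and finite fibre products. Hence the
negligible sections of any sheaf form a subsheaf of groups. It follows that
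subsheaves, quotients and direct sums of negligible sheaves are negligible, as are
their restrictions to $\bS/T$ for $T\in\bS/B$. Null sheaves are closed under
subsheaves, quotients and extensions.

\subsubsection{}\label{RD}
Fix an injective resolution $\uT\to I^\bullet$. For a complex of sheaves $N$ let
$$RD(N):=\uHom^\bullet(N,I^\bullet)\ .$$
This complex represents $R\uHom(N,\uT)$. The functor $RD$ preserves
quasi-isomorphisms. It takes short exact sequences of complexes to sequences which
are exact on sections over every space.

\begin{prop}\label{null}
If $N$ is a bounded below complex on $\bS/B$ with null cohomology sheaves, then
$RD(N)$ is acyclic.
\end{prop}
\begin{proof}
We first show that $\Ext^k_B(N,\uT)=0$ for all negligible sheaves $N$ and all
$k\ge0$. Such a sheaf is generated by the images of morphisms $Z(p)\to N$. So there is
an exact sequence $0\to N'\to S\to N\to0$, where $S$ is a direct sum of sheaves
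$Z(p)$. Each $Z(p)$ is generated by its tautological section, which is annihilated by
$p$. Hence $S$ and $N'$ are negligible. By Proposition \ref{descent} we have
$\Ext^*_B(S,\uT)=0$. Thus $\Hom(N,\uT_{|B})=0$ and
$\Ext^{k+1}_B(N,\uT)\cong\Ext^k_B(N',\uT)$. The claim follows by induction on $k$.

The same applies over every $T\in\bS/B$. By long exact sequences, $RD(N)(T)$ is acyclic
whenever $N$ has finitely many non-zero cohomology sheaves and these are null. In
general, $RD(N)(T)$ is the limit of the tower of acyclic complexes
$RD(\tau_{\le m}N)(T)$. The maps of this tower are surjective, so the limit is acyclic.
\end{proof}

\subsection{The higher extension sheaves are negligible}

\subsubsection{}
In this subsection we work with sheaves on an arbitrary space $U\in\bS$. Call a sheaf
on $U$ subconstant if it embeds in a constant sheaf. The set of points at which a
section of a subconstant sheaf has zero germ is both open and closed in its domain.
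For a family of open inclusions $j_a:O_a\to U$, $a\in A$, the sheaf
\begin{equation}\label{cA}
\cA=\bigoplus_{a\in A}j_{a!}\Z
\end{equation}
is subconstant. For a map $p:V\to U$ we denote by $p^*$ the inverse image $p^{-1}$
followed by the natural map $p^{-1}\uT_U\to\uT_V$.

\begin{lem}\label{extend}
Let $\cA$ be as in (\ref{cA}), and let $\cZ\subseteq\cA$ be a subsheaf such that
$\cA/\cZ$ is subconstant. For every morphism $c:\cZ\to\uT_U$ there is an averaging
cover $p:V\to U$ such that $p^*c:p^{-1}\cZ\to\uT_V$ extends to $p^{-1}\cA$.
\end{lem}
\begin{proof}
In this proof we regard $\T$ as a subgroup of $\mathbb{C}^*$. Let $\wh\cA$ be the set
of pairs $(u,\xi)$, where $u\in U$ and $\xi$ is a character of the stalk $\cA_u$. Thus
$\xi$ is a family of elements $\xi_a\in\T$, indexed by those $a$ for which $u\in O_a$.
We give $\wh\cA$ the topology generated by the preimages of open sets under the
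projection $\pi:\wh\cA\to U$ and under the coordinates $\xi_a:\pi^{-1}(O_a)\to\T$.
These maps separate points, so $\wh\cA$ is Hausdorff. The fibre over $u$ is the compact
group $\wh{\cA_u}$. Forgetting coordinates gives a continuous surjection
$U\times\T^A\to\wh\cA$ over $U$. Since $U\times\T^A\to U$ is closed, so is $\pi$. Hence
$\pi$ is proper.

A section $s\in\cA(O)$ is locally a finite integral combination of the generators.
Therefore
$$e_s:\pi^{-1}(O)\to\T\ ,\qquad e_s(u,\xi):=\xi(s_u)$$
is continuous. The morphism $c$ defines a character $c_u$ of $\cZ_u$ by
$c_u(s_u):=c(s)(u)$. We set
$$V:=\{(u,\xi)\in\wh\cA\ |\ \xi|_{\cZ_u}=c_u\}\ ,\qquad p:=\pi|_V\ .$$
The complement of $V$ is the union of the open sets $\{e_s\ne c(s)\circ\pi\}$, where
$s$ runs over the local sections of $\cZ$. So $V$ is closed, $p$ is proper, and
$V\in\bS$. The real and imaginary parts of the $e_s$ show that $p$ has enough
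functions. The morphism $\cA\to p_*\uT_V$, $s\mapsto e_s|_V$, is adjoint to an
extension of $p^*c$.

It remains to construct the measures. Since $\T$ is divisible, $V_u$ is non-empty. It
is a coset of the compact group $\wh{\cA_u/\cZ_u}$. Let $\mu_u$ be the translate of the
normalized Haar measure of this group. For $s\in\cA(O)$ and $u\in O$ the orthogonality
of characters gives
\begin{equation}\label{haar}
\int_{V_u}e_s\,d\mu_u=\begin{cases}c_u(s_u)&s_u\in\cZ_u\ ,\\ 0&s_u\notin\cZ_u\ .\end{cases}
\end{equation}
The set $O':=\{u\in O\ |\ s_u\in\cZ_u\}$ is open and closed in $O$, because $\cA/\cZ$ is
subconstant. On $O'$ the right-hand side is the continuous function $c(s|_{O'})$.
Hence (\ref{haar}) is continuous on $O$.

Now let $g:T\to U$ and $\phi:T\times_UV\to\R$ be continuous. Fix $t_0\in T$ and
$\epsilon>0$. By the Stone--Weierstrass theorem there is a finite complex linear
combination $\psi$ of functions $e_s$, with the sections $s$ defined near $g(t_0)$,
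such that $|\phi-\psi|<\epsilon$ on the fibre over $t_0$. The map $T\times_UV\to T$ is
closed, so this inequality holds on the fibres over a neighbourhood of $t_0$. On this
neighbourhood the fibre integral of $\phi$ differs by at most $\epsilon$ from that of
$\psi$, which is continuous by (\ref{haar}). As $\epsilon$ was arbitrary, the fibre
integral of $\phi$ is continuous at $t_0$.
\end{proof}

\begin{prop}\label{kill}
Let $\cF$ be a subconstant sheaf on $U$, let $i\ge1$, and let
$e\in\Ext^i(\cF,\uT_U)$. There is an averaging cover $p:V\to U$ such that $p^*e=0$ in
$\Ext^i(p^{-1}\cF,\uT_V)$.
\end{prop}
\begin{proof}
Represent $e$ by a morphism $\phi:\cF\to I^i_U$ with $d\phi=0$. Since $i\ge1$, every
germ of $\cF$ is represented by a section $s_a\in\cF(O_a)$ such that $\phi(s_a)$ lifts
to $I^{i-1}(O_a)$. Choose one such section for each germ. We obtain an exact sequence
$$0\to\cZ\to\cA\to\cF\to0$$
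with $\cA$ as in (\ref{cA}), such that $e$ maps to zero in $\Ext^i(\cA,\uT_U)$. So
$e=\delta e'$ for some $e'\in\Ext^{i-1}(\cZ,\uT_U)$, where $\delta$ is the boundary map.
The functor $p^{-1}$ is exact for every $p$, and hence $p^*e=\delta\,p^*e'$.

We argue by induction on $i$. If $i=1$, then $e'$ is a morphism $\cZ\to\uT_U$. Lemma
\ref{extend} provides a cover $p$ such that $p^*e'$ extends to $p^{-1}\cA$, and then
$\delta\,p^*e'=0$. If $i\ge2$, then we apply the induction hypothesis to $e'$. This is
possible because $\cZ\subseteq\cA$ is subconstant.
\end{proof}

\begin{kor}\label{key}
For every locally compact group $G$ and every $i\ge1$ the sheaf $\cE^i(G)$ is
negligible. In particular, $R\uHom(\cE^i(G),\uT)=0$.
\end{kor}
\begin{proof}
By Lemma \ref{reduce} we may assume that $G=\Lambda$ is discrete. By \ref{constant}
every section of $\cE^i(\Lambda)$ is locally given by a class in
$\Ext^i(\uL_U,\uT_U)$. Apply Propositions \ref{kill} and \ref{null}.
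\end{proof}

\section{Duality of group stacks}

\subsection{The defect of the evaluation map}

\subsubsection{}
We work on $\bS/B$ for a non-empty $B\in\bS$, and we omit the restriction to $B$ from
the notation. A Picard $n$-stack is an object of the derived category of sheaves on
$\bS/B$ with cohomology in degrees $-n,\dots,0$. Its dual is
$$D_n(P):=\tau_{\le0}\big(RD(P)[n]\big)\ .$$
The pairing $P\otimes^LD_n(P)\to\uT[n]$ is adjoint to a morphism
$\ev_P:P\to D_n(D_n(P))$. We call $P$ dualizable if $\ev_P$ is an isomorphism in the
derived category. For $n=1$ these are the notions of the introduction, by Deligne's
description of Picard stacks and their interior $\uHOM$ in terms of complexes
\cite[1.4.15 and 1.4.18]{Del}.

\subsubsection{}
For a complex $P$ let $\eta_P:P\to RD(RD(P))$ be the natural chain map, and let $C(P)$
be its mapping cone. By \ref{RD} the functor $C$ preserves quasi-isomorphisms and short
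exact sequences of complexes. It therefore preserves distinguished triangles.

\begin{lem}\label{CG}
For a locally compact group $G$ we have $C(\uG)\cong\tau_{\ge1}RD(\ul{\wh G})$,
naturally in $G$. If $G$ is a Lie group, then $C(\uG)$ is acyclic. Otherwise
$H^1(C(\uG))\cong\cE^1(\wh G)$ is non-zero.
\end{lem}
\begin{proof}
The cone of $\ul{\wh G}=D(\uG)\to RD(\uG)$ has the cohomology sheaves $\cE^i(G)$,
$i\ge1$. By Corollary \ref{key} and Proposition \ref{null} the induced map
$RD(RD(\uG))\to RD(\ul{\wh G})$ is a quasi-isomorphism. Its composition with
$\eta_{\uG}$ is the map $\uG\cong D(\ul{\wh G})\to RD(\ul{\wh G})$ given by Pontrjagin
duality. This proves the first assertion. The others follow from Theorem \ref{thmA}
for $\wh G$. For the non-vanishing on $\bS/B$ we map the test space $X_1$ to a point
of $B$.
\end{proof}

\subsubsection{}
Let $\cL_n$ be the smallest class of Picard $n$-stacks which contains $\uG[k]$ for all
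locally compact groups $G$ and all $0\le k\le n$, and which is closed under
isomorphisms and extensions. It contains every Picard $n$-stack whose cohomology
sheaves are locally compact groups. The class $\cL_1$ also contains the stacks $[G/H]$.

\begin{prop}\label{defect}
Let $P\in\cL_n$.
\begin{enumerate}
\item The cone of $\ev_P$ has the cohomology sheaves $H^j(C(P))$ in degrees $j\le0$, and
no others. In particular, $P$ is dualizable if and only if $H^j(C(P))=0$ for all
$j\le0$.
\item The dual $D_n(P)$ is dualizable.
\end{enumerate}
\end{prop}
\begin{proof}
The sheaves $H^j(RD(P))$ are null for $j>n$. For $P=\uG[k]$ this is Corollary
\ref{key}, and the property passes to extensions. By Proposition \ref{null} the map
$$RD(RD(P))\to RD(\tau_{\le n}RD(P))\cong RD(D_n(P))[n]$$
is thus a quasi-isomorphism. Under this identification $D_n(D_n(P))$ becomes
$\tau_{\le0}RD(RD(P))$, and $\ev_P$ becomes the truncation of $\eta_P$. Since
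$H^1(P)=0$, the first assertion follows from the long exact cohomology sequence of
$\eta_P$.

The cohomology of $C(P)$ is null and bounded below. For $P=\uG[k]$ this follows from
Lemma \ref{CG} and Corollary \ref{key}, and again it passes to extensions. By the first
assertion and Proposition \ref{null}, $D_n(\ev_P)$ is an isomorphism. The identity
$D_n(\ev_P)\circ\ev_{D_n(P)}=\id$ shows that $\ev_{D_n(P)}$ is an isomorphism too.
\end{proof}

\subsection{Stacks with locally compact cohomology sheaves}

\subsubsection{}
We can now prove the main theorem.

\begin{theorem}\label{thmn}
Let $B\in\bS$ be non-empty. Let $P$ be a Picard $n$-stack on $\bS/B$ with
$H^{-k}(P)\cong\ul{G_k}_{|B}$ for locally compact abelian groups $G_0,\dots,G_n$. Then
$P$ is dualizable if and only if $G_1,\dots,G_n$ are Lie groups. The dual $D_n(P)$ is
always dualizable.
\end{theorem}
\begin{proof}
The last assertion is Proposition \ref{defect}.2. By the Postnikov filtration of $P$,
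the complex $C(P)$ is an iterated extension of the complexes $C(\ul{G_k})[k]$. By Lemma
\ref{CG} the $k$-th of these has cohomology in degrees $\ge1-k$, and it is acyclic if
$G_k$ is a Lie group. If $G_1,\dots,G_n$ are Lie groups, then $C(P)\cong C(\ul{G_0})$
has no cohomology in degrees $\le0$. So $P$ is dualizable by Proposition \ref{defect}.1.

Otherwise let $m\ge1$ be maximal such that $G_m$ is not a Lie group. Then
$C(P)\cong C(\tau_{\ge-m}P)$, and we have a distinguished triangle
$$C(\ul{G_m})[m]\to C(P)\to C(\tau_{>-m}P)\to\ .$$
The third term has cohomology in degrees $\ge2-m$. Hence
\begin{equation}\label{lowest}
H^j(C(P))=0\quad\mbox{for $j<1-m$}\ ,\qquad H^{1-m}(C(P))\cong\cE^1(\wh{G_m})\ne0\ .
\end{equation}
Since $1-m\le0$, the stack $P$ is not dualizable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
Take $n=1$. It only remains to describe $\ev_P$. If $G_1$ is a Lie group, then $\ev_P$
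is an equivalence and $\cE^1(\wh{G_1})=0$. Otherwise the description follows from
(\ref{lowest}) with $m=1$ and Proposition \ref{defect}.1.
\end{proof}

\subsubsection{}
Dualizability is local on $B$, so the cohomology sheaves need only be locally isomorphic
to sheaves $\ul{G_k}$. For example, the Picard stacks used for $T$-duality in
\cite[Sec.~6]{BSST} have $H^{-1}\cong\uT$, while $H^0$ is an extension of $\uZ$ by the
sheaf of a torus. By Theorem \ref{thmB} such stacks remain dualizable when the torus is
replaced by any locally compact abelian group.

\subsection{Quotient stacks}

\subsubsection{}
Let $B$ be a point, and write $W(G):=\cE^1(\wh G)$. This is a covariant functor of $G$.
A compact subgroup $K\subseteq G$ gives an exact sequence of sheaves
$$0\to\ul{\wh{G/K}}\to\ul{\wh G}\to\ul{\wh K}\to0\ ,$$
because $\wh K$ is discrete. Applying $RD$ we get the exact sequence
\begin{equation}\label{les}
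\uG\to\ul{G/K}\to W(K)\to W(G)\to W(G/K)\to\cE^2(\wh K)\ .
\end{equation}

\begin{lem}\label{W}
Let $K\subseteq G$ be a compact subgroup.
\begin{enumerate}
\item If $G/K$ is a Lie group, then $W(K)\to W(G)$ is an isomorphism.
\item If $K$ is a Lie group, then $W(G)\to W(G/K)$ is an isomorphism.
\item The map $W(K)\to W(G)$ is injective if and only if $G\to G/K$ has local sections.
\item If $G$ is compact and $K$ is not a Lie group, then $W(K)\to W(G)$ is non-zero.
\end{enumerate}
\end{lem}
\begin{proof}
The first assertion is Lemma \ref{reduce} for the open subgroup
$\wh{G/K}\subseteq\wh G$. The second follows from (\ref{les}) and Theorem \ref{thmA}.1
for $\wh K$. The third follows from (\ref{les}). The fourth is Proposition \ref{nonzero}
for the surjection $\wh G\to\wh K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
Put $P:=[G/H]$. We apply $C$ to the triangle $\uH\to\uG\to P\to$ and use Lemma \ref{CG}.
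This gives $H^j(C(P))=0$ for $j<0$, and
\begin{equation}\label{quot}
H^0(C(P))\cong\ker\big(W(f):W(H)\to W(G)\big)\ .
\end{equation}
By Proposition \ref{defect} and Lemma \ref{W}.1, the stack $P$ is dualizable if and only
if the composition
$$W(K)\to W(f(K))\to W(G)$$
is injective. Let $N:=K\cap\ker f$, so that $f(K)\cong K/N$. As $K$ is compact,
$(\ker f)/N$ is isomorphic to a closed subgroup of the Lie group $H/K$. Hence $N$ is a
Lie group if and only if $\ker f$ is one.

If $N$ is not a Lie group, then $W(N)\to W(K)$ is non-zero by Lemma \ref{W}.4. Its image
maps to zero in $W(f(K))$, so $P$ is not dualizable. If $N$ is a Lie group, then
$W(K)\cong W(f(K))$ by Lemma \ref{W}.2. By Lemma \ref{W}.3 the composition is then
injective exactly if $G\to G/f(K)$ has local sections. This proves the first assertion.

Up to a sign, $\uHom^\bullet(P,\uT[1])$ is the complex $\ul{\wh G}\to\ul{\wh H}$ which
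defines $\wh P:=[\wh H/\wh G]$. The canonical morphism $\wh P\to D(P)$ is induced by
$\uT\to I^\bullet$. Applying $RD$ to the triangle above we get the exact sequence
$$0\to H^{-1}(D(P))\to\ul{\wh G}\to\ul{\wh H}\to H^0(D(P))\to\cE^1(G)\to\cE^1(H)\ .$$
So $\wh P\to D(P)$ is an equivalence if and only if the last map is injective. This map
is $W(\wh f)$. By (\ref{quot}) for $\wh f$, it is injective if and only if $\wh P$ is
dualizable.
\end{proof}

\end{document}
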